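# A short proof of dispersion for the Schrödinger equation with a periodic potential in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cuccagna's dispersive estimate for the Schrödinger equation on the line with a smooth periodic potential. Near each high spectral gap, one holomorphic change of the energy variable turns the dispersion relation into an exact hyperbola. The high energy bounds on the band function and on the Bloch functions are read off from this formula. No estimates on the conformal quasimomentum map are needed, and open and closed gaps are treated together.

## §1 Introduction

Let $H=-\frac{d^2}{dx^2}+P(x)$ act in $L^2(\mathbb R)$, where $P$ is real, smooth and 1-periodic. Our aim is a short proof of the following result of Cuccagna [Cu].

**Main Theorem.** *There exists $C>0$ such that, for all $2\le p\le\infty$ and $t>0$,*
$$\|e^{itH}\|_{L^{p/(p-1)}(\mathbb R)\to L^p(\mathbb R)}\le C\max\{t^{-1/2},t^{-1/3}\}^{1-2/p}.$$

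Firsova [F] proved this for finitely many bands, and Cai [Ca] also studied one-gap potentials. For discrete periodic operators, which always have finitely many bands, see Damanik, Fillman and Young [DFY]. With infinitely many bands one needs bounds that are uniform near the edges of very small gaps. In [Cu] these come from fine estimates on the conformal map from energy to quasimomentum, and from a study of Bloch functions near the slits of its image.

We replace that analysis by a local formula. The kernel of $e^{itH}$ is an oscillatory integral in the quasimomentum $k$. Its phase contains the band function $E(k)$, and its amplitude $a(k)$ is a product of two Bloch functions. For $n$ large and $k=\pi n+\xi$, $0<|\xi|\le\pi/2$, we show that
$$E=F(z),\qquad a=\frac{f(z,\xi)}{z},\qquad z^2=\xi^2+h^2 .$$
Here $F$ and $f$ are holomorphic on a disc and a bidisc of fixed size, and the number $h\ge0$ measures the $n$-th gap. The singular behavior at the band edges is thus carried by an explicit square root. On the window $|\xi|\le n^{-4}$, van der Corput's lemma then gives a bound that is summable in $n$. If we switch off $h$ inside the windows, we obtain a single uniformly convex phase, to which the same lemma applies.

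Several ideas come from earlier work.

- The use of van der Corput's lemma, the convex extension of the phase across the gaps, and the use of a Sobolev norm of the amplitude are in [Cu].
- The nondegeneracy Lemma 4.1 is essentially Korotyaev's [Ko]. Our proof of it is the Herglotz function argument used in [DFY].
- As an approximation, the hyperbola is the two-band model of solid state physics. Making such a model exact by the Morse lemma is a familiar device for spectral curves; see [FKT].

All the lemmas on $E$ and $a$ are proved below. We quote only basic Floquet theory, Rellich's theorem, the Herglotz representation, van der Corput's lemma and Riesz–Thorin interpolation. The argument is in §4, and the three lemmas it uses are proved in §§5–7.

Adding a constant to $P$, we assume $\int_0^1P=0$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $P$, unless stated otherwise. A prime denotes the derivative of a function with respect to its own argument.

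## §2 Band function and Bloch functions

Let $c(x,y,\lambda)$ and $s(x,y,\lambda)$ be the solutions in $x$ of $-u''+Pu=\lambda u$ with $c=\partial_xs=1$ and $\partial_xc=s=0$ at $x=y$. Then $s(x,y)=-s(y,x)$ and $\partial_ys=-c$. The discriminant
$$\Delta(\lambda)=\tfrac12\big(c(y+1,y,\lambda)+\partial_xs(y+1,y,\lambda)\big)$$
is entire, real on $\mathbb R$, and independent of $y$. For $|w|\ge1$, $|\operatorname{Im}w|\le4$ and $|x-y|\le1$, iteration of the Volterra equations for $c$ and $s$ gives
$$w\,s(x,y,w^2)=\sin w(x-y)+O(|w|^{-1}),\qquad \Delta(w^2)=\cos w+O(|w|^{-2}).\tag{2.1}$$
The first order term of $\Delta$ is absent because it equals $\frac{\sin w}{2w}\int_0^1P$.

For $k\in\mathbb R$, let $H_k$ be the self-adjoint operator $-d^2/dx^2+P$ on functions with $u(x+1)=e^{ik}u(x)$, normed in $L^2(0,1)$. We use three standard facts. For the first two see [Ea] or [RS, §XIII.16].

**(a)** A number $\lambda\in\mathbb C$ is an eigenvalue of $H_k$ if and only if $\Delta(\lambda)=\cos k$. In particular, $\Delta(\lambda)\notin[-1,1]$ when $\lambda\notin[\min P,\infty)$.

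**(b)** For $\pi n<k<\pi(n+1)$, $n\ge0$, let $E(k)$ be the $(n+1)$-st eigenvalue of $H_k$, and let $\psi(x,k)$ be a normalized eigenfunction. This eigenvalue is simple, and $\Delta'(E(k))\ne0$. The function $E$ is increasing on $(0,\infty)\setminus\pi\mathbb Z$, and $|E(k)-k^2|\le\|P\|_\infty$ by min-max. The limits $E(\pi n\mp0)$ are the $n$-th and $(n+1)$-st eigenvalues of $H_{\pi n}$. Their distance $\gamma_n\ge0$ is the length of the $n$-th gap.

**(c)** By Rellich's theorem [Ka, Theorem VII.3.9], the eigenvalues and normalized eigenfunctions of $(-i\partial_x+k)^2+P$ on $\mathbb R/\mathbb Z$ can be chosen real analytic in $k\in\mathbb R$. The eigenfunctions are analytic with values in the domain $W^{2,2}(\mathbb R/\mathbb Z)$.

Define the amplitude
$$a(k)=a(k;x,y)=e^{-ik(x-y)}\psi(x,k)\overline{\psi(y,k)} .$$
It is 1-periodic in $x$ and in $y$. By (c), the restriction of $E$ to each interval $(\pi n,\pi(n+1))$ continues analytically past both endpoints. Also by (c), $|a|+|a'|\le C_n$ on that interval, uniformly in $x,y$.

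**Lemma 2.1.** *If $E(k)\ge1$, then $|a(k)|\lesssim1$. Moreover, for $0\le x-y\le1$,*
$$\psi(x,k)\overline{\psi(y,k)}=\frac{e^{ik}s(x,y,E(k))+s(y+1,x,E(k))}{-2\Delta'(E(k))}.\tag{2.2}$$

*Proof.* The function $\mathcal E=|\partial_x\psi|^2+E|\psi|^2$ satisfies
$$|\partial_x\mathcal E|=|2P\operatorname{Re}(\psi\,\partial_x\bar\psi)|\lesssim\mathcal E,\qquad \int_0^1\mathcal E=2E-\int_0^1P|\psi|^2\lesssim E .$$
So $\mathcal E\lesssim E$ everywhere, and $|\psi|\lesssim1$.

Next, $U(x)=e^{ik}s(x,y,\lambda)+s(y+1,x,\lambda)$ solves $-U''+PU=\lambda U$, with
$$U(y+1)=e^{ik}U(y),\qquad U'(y)-e^{-ik}U'(y+1)=2\cos k-2\Delta(\lambda).$$
Hence $U(x)/(2\Delta(\lambda)-2\cos k)$ is the kernel of $(H_k-\lambda)^{-1}$ for $y\le x\le y+1$. Taking the residue at $\lambda=E(k)$ gives (2.2). ∎

The next fact is classical [Ea, Ch. 4]. We include a proof for completeness.

**Lemma 2.2.** *For every $N\ge1$ we have $\gamma_n\le C_Nn^{-N}$.*

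*Proof.* Constants here may depend on $N$. Put $u_0=1$. Define constants $e_j$ and smooth periodic functions $u_{j+1}$ recursively by
$$2iu_{j+1}'=-u_j''+Pu_j-\sum_{l=0}^je_lu_{j-l},$$
choosing $e_j$ so that the right side has mean zero. For $k=\pi n$ let
$$\Psi=e^{ikx}\sum_{j\le N}k^{-j}u_j,\qquad \mu=k^2+\sum_{j<N}k^{-j}e_j .$$
By self-adjointness and the recursion, $\|(H_k-\operatorname{Re}\mu)\Psi\|\le\|(H_k-\mu)\Psi\|\lesssim n^{-N}$. Since $e^{ik}$ is real, $\bar\Psi$ obeys the same bound. The functions $\Psi,\bar\Psi$ equal $e^{\pm i\pi nx}+O(1/n)$, so they are almost orthonormal. Thus $H_k$ has two eigenvalues, counted with multiplicity, within $O(n^{-N})$ of $\operatorname{Re}\mu=\pi^2n^2+O(1)$. For large $n$, min-max shows that they are $E(\pi n\pm0)$. ∎

## §3 The Bloch expansion

Let $R\in(0,\infty)\setminus\pi\mathbb Z$, and let $\Pi_R$ be the spectral projection of $H$ for $(-\infty,E(R)]$. By the Bloch expansion [RS, §XIII.16], $e^{itH}\Pi_R$ has the kernel
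$$\frac1{2\pi}\int_0^Re^{itE(k)}\big(e^{ik(x-y)}a(k;x,y)+e^{ik(y-x)}a(k;y,x)\big)\,dk .$$

**Theorem 3.1.** *Uniformly in $t>0$, in $r,x,y\in\mathbb R$, and in all large $R\in\pi(\mathbb Z+\frac12)$,*
$$\Big|\int_0^Re^{i(tE(k)+rk)}a(k;x,y)\,dk\Big|\lesssim t^{-1/2}+t^{-1/3}.$$

This implies the Main Theorem. Indeed, for $u\in L^1\cap L^2$ we have $e^{itH}\Pi_Ru\to e^{itH}u$ in $L^2$ as $R\to\infty$, hence almost everywhere along a subsequence. This gives the case $p=\infty$. The case $p=2$ is unitarity, and Riesz–Thorin interpolation gives the rest.

We use van der Corput's lemma in the following form [St, p. 334].

**Lemma 3.2.** *Let $m\in\{2,3\}$. Let $\Phi$ be real and smooth on a bounded open interval $I$, with $|\Phi^{(m)}|\ge\Lambda>0$, and let $\varphi\in C^1(I)$. Then, with an absolute constant $C$,*
$$\Big|\int_Ie^{i\Phi}\varphi\Big|\le C\Lambda^{-1/m}\Big(\sup_I|\varphi|+\int_I|\varphi'|\Big).$$

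## §4 Proof of Theorem 3.1

We first state the three lemmas on which the proof rests. The first handles any fixed number of bands.

**Lemma 4.1.** *Fix $n\ge0$, and continue $E$ analytically from $(\pi n,\pi(n+1))$ to the closed interval. Then $E''$ and $E'''$ have no common zero there.*

The other two concern $n\ge n_0$, where $n_0$ is large and will be increased finitely many times. We write $k=\pi n+\xi$ with $0<|\xi|\le\pi/2$.

**Lemma 4.2.** *For each $n\ge n_0$ there are a number $0\le h\lesssim n^{-9}$ and a smooth real function $F$, with $\|F(z)-(\pi n+z)^2\|_{C^3[-2,2]}\lesssim1/n$, such that*
$$E(\pi n+\xi)=F(z),\qquad z=z(\xi)=\operatorname{sign}(\xi)\sqrt{\xi^2+h^2}.$$

**Lemma 4.3.** *With the same $h$ and $z$, we have $a(\pi n+\xi)=1+\alpha(z)+b(\xi)$. Here $\alpha$ and $b$ are smooth and satisfy, uniformly in $x,y$,*
$$\|\alpha\|_{C^1[-2,2]}\lesssim\frac1n,\qquad |b|\lesssim\frac h{|z|},\qquad |b'|\lesssim\frac h{z^2}.$$

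We will repeatedly use the elementary relations
$$z'=\frac\xi z\in(0,1],\qquad 1-z'\le1-(z')^2=\frac{h^2}{z^2},\qquad z''=\frac{h^2}{z^3}.\tag{4.1}$$

*Proof of Theorem 3.1, assuming the lemmas.* For an interval $I$, write $J(I)=\int_Ie^{i(tE+rk)}a\,dk$. Put
$$k_0=\pi(n_0-\tfrac12),\qquad \eta=\eta_n=n^{-4},\qquad B_n=[\pi n-\eta,\pi n+\eta].$$

*Step 1: low energies.* By Lemma 4.1 and compactness, $[0,k_0]\setminus\pi\mathbb Z$ splits into finitely many intervals, on each of which $|E''|\gtrsim1$ or $|E'''|\gtrsim1$. On these intervals $|a|+|a'|\lesssim1$. By Lemma 3.2,
$$|J([0,k_0])|\lesssim t^{-1/2}+t^{-1/3}.\tag{4.2}$$

*Step 2: the windows.* We claim that, for $n\ge n_0$,
$$|J(B_n)|\lesssim(\eta_n/t)^{1/3}.\tag{4.3}$$
Since $\int h(\xi^2+h^2)^{-1}d\xi\le\pi$, Lemma 4.3 gives $\sup|a|+\int|a'|\lesssim1$ on each half of $B_n$.

For the phase, put $G=F'-zF''$. Then $G=2\pi n+O(1/n)$ and $G'=-zF'''=O(1/n)$. Define $\ell\ge0$ by $\ell^3=\pi nh^2$, and note that $\ell\le\eta$. By (4.1),
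$$E''=F''(z)+\frac{h^2G(z)}{z^3}=2+O(1/n)+\big(2+O(1/n)\big)\frac{\ell^3}{z^3}.\tag{4.4}$$

If $z\notin[-2\ell,-\ell/2]$, then $\ell^3/z^3\ge-1/8$ or $\ell^3/z^3\le-8$. In both cases $|E''|\ge1$.

If $z\in[-2\ell,-\ell/2]$, which requires $h>0$, then $(z')^2\ge1-4h^2/\ell^2=1-4\ell/(\pi n)\ge\frac12$. Differentiating the first equality in (4.4), we get
$$|E'''|=z'\,\Big|F'''+\frac{h^2G'}{z^3}-\frac{3h^2G}{z^4}\Big|=z'\,\Big|\big(6+O(1/n)\big)\frac{\ell^3}{z^4}+O(1/n)\Big|\gtrsim\frac1\ell .$$

As $z$ is monotone, these cases split $B_n\setminus\{\pi n\}$ into at most four intervals. Lemma 3.2 and the trivial bound give
$$|J(B_n)|\lesssim\min\{\eta,t^{-1/2}\}+(\ell/t)^{1/3}.$$
Since $\min\{\eta,t^{-1/2}\}\le\eta^{1/3}t^{-1/3}$ and $\ell\le\eta$, this proves (4.3).

*Step 3: closing the gaps.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals 1 outside $[-1,1]$. For $n\ge n_0$ and $|\xi|\le\pi/2$, set $\zeta=\xi+\chi(\xi/\eta)(z-\xi)$ and
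$$\tilde E(\pi n+\xi)=F(\zeta),\qquad \tilde a(\pi n+\xi)=1+\alpha(\zeta)+\chi(\xi/\eta)b(\xi).$$
These functions are smooth across $\xi=0$, and they agree with $E$ and $a$ outside the windows $B_n$. So they are smooth on all of $[k_0,\infty)$.

By (4.1) and $z-\xi=h^2/(z+\xi)$, the function $\zeta-\xi$ and its first two derivatives are $O(h^2\eta^{-3})=O(n^{-6})$. Therefore
$$\tilde E''=F''(\zeta)(\zeta')^2+F'(\zeta)\zeta''=2+O(1/n)\ge1,\qquad |\tilde a-1|+|\tilde a'|\lesssim\frac1n+\frac h{\eta^2}\lesssim\frac1n .$$
In particular, $\tilde a-1$ has norm $O(1)$ in $W^{1,2}(k_0,\infty)$. Extend it to $\mathbb R$ by reflection. By Plancherel and Cauchy–Schwarz, its Fourier transform has norm $O(1)$ in $L^1$. Hence $\tilde a(k)=\int e^{i\rho k}d\nu(\rho)$ for a measure $\nu$ of total variation $O(1)$.

Let $\tilde J(I)=\int_Ie^{i(t\tilde E+rk)}\tilde a\,dk$. For every bounded interval $I\subset[k_0,\infty)$, Lemma 3.2 gives
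$$|\tilde J(I)|\lesssim\sup_\rho\Big|\int_Ie^{i(t\tilde E(k)+(r+\rho)k)}dk\Big|\lesssim t^{-1/2}.\tag{4.5}$$
Together with the trivial bound, this also gives $|\tilde J(B_n)|\lesssim\min\{\eta_n,t^{-1/2}\}\le(\eta_n/t)^{1/3}$.

Finally, the integrands of $J$ and $\tilde J$ differ only on the windows, so
$$J([0,R])=J([0,k_0])+\tilde J([k_0,R])+\sum_{n_0\le n<R/\pi}\big(J(B_n)-\tilde J(B_n)\big).$$
The theorem follows from (4.2), (4.3), (4.5) and $\sum\eta_n^{1/3}=\sum n^{-4/3}<\infty$. ∎

## §5 Proof of Lemma 4.1

Let $k_*\in[\pi n,\pi(n+1)]$. Near $k_*$ we have $\Delta(E(k))=\cos k$.

Suppose first that $E'(k_*)=0$. Differentiating once gives $\sin k_*=0$. Differentiating twice gives $\Delta'(E(k_*))E''(k_*)=-\cos k_*\ne0$. So $E''(k_*)\ne0$.

Otherwise $E'(k_*)>0$, and $E$ has a holomorphic local inverse $\kappa$ near $\lambda_*=E(k_*)$. It satisfies $\cos\kappa=\Delta$, it is real on the real axis, and $\operatorname{Im}\kappa>0$ just above the axis.

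Let $\mathbb C_+$ be the upper half plane. By (a), $\Delta$ maps $\mathbb C_+$ into $\mathbb C\setminus[-1,1]$. Since $\cos:\mathbb C_+\to\mathbb C\setminus[-1,1]$ is a covering, $\kappa$ continues to a holomorphic map $\mathbb C_+\to\mathbb C_+$. It therefore has a Herglotz representation
$$\kappa(\lambda)=A_0+A_1\lambda+\int_{\mathbb R}\Big(\frac1{\tau-\lambda}-\frac\tau{1+\tau^2}\Big)d\mu(\tau),$$
with $A_0,A_1$ real and $\mu\ge0$. By Stieltjes inversion, $\mu$ has no mass near $\lambda_*$. Also $\mu\ne0$, since otherwise $\Delta(\lambda)=\cos(A_0+A_1\lambda)$ would lie in $[-1,1]$ for all real $\lambda$, contrary to (a). Thus, at $k_*$,
$$\frac{3(E'')^2-E'E'''}{(E')^5}=\kappa'''(\lambda_*)=6\int_{\mathbb R}\frac{d\mu(\tau)}{(\tau-\lambda_*)^4}>0 .$$
So $E''(k_*)$ and $E'''(k_*)$ are not both zero. ∎

## §6 Proof of Lemma 4.2

In this section and the next, estimates for holomorphic functions hold on a disc centered at 0. Its radius starts at 3. We reduce it by a small fixed amount whenever we use Cauchy's estimates or invert a map, and it stays larger than 2.

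The entire function $\sigma\mapsto\cos\sqrt\sigma$ is injective on $|\sigma|<\pi^2$. Let $Q$ be its holomorphic inverse. By (2.1), for large $n$ the function
$$q(v)=Q\big((-1)^n\Delta((\pi n+v)^2)\big)=Q\big(\cos v+O(n^{-2})\big)=v^2+O(n^{-2})$$
is holomorphic for $|v|<3$ and real for real $v$.

Cauchy's estimates give $q'=2v+O(n^{-2})$ and $q''=2+O(n^{-2})$. So $q'$ has a real zero $v_*=O(n^{-2})$. By Taylor's formula, $q(v)-q(v_*)$ is $(v-v_*)^2$ times a holomorphic factor $1+O(n^{-2})$. Taking the square root of this factor, we obtain
$$q(v)=q(v_*)+Z(v)^2,\qquad Z(v)=v+O(n^{-2}),$$
with $Z$ holomorphic and real for real $v$. Since $Z'=1+O(n^{-2})$, the map $Z$ is injective. By Rouché's theorem, $Z^{-1}$ is defined on a slightly smaller disc. Put
$$w(z)=\pi n+Z^{-1}(z)=\pi n+z+O(n^{-2}),\qquad F(z)=w(z)^2=(\pi n+z)^2+O(1/n).$$
The $C^3$ bound in the lemma follows from Cauchy's estimates. Moreover, $F$ commutes with complex conjugation, and it is injective because $F'/(2\pi n)=1+O(1/n)$. So $F(z)$ is real only for real $z$.

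By construction, $(-1)^n\Delta(F(z))=\cos\sqrt{z^2+q(v_*)}$, and $q(v_*)=O(n^{-2})$. If $q(v_*)$ were positive, $\Delta$ would equal $\pm1$ at the nonreal point $F(i\sqrt{q(v_*)})$, contrary to (a). Hence $q(v_*)=-h^2$ with $0\le h\lesssim1/n$, and
$$(-1)^n\Delta(F(z))=\cos\sqrt{z^2-h^2}.\tag{6.1}$$

Now let $k=\pi n+\xi$ with $0<|\xi|\le\pi/2$. Since $E(k)=k^2+O(1)$, there is a unique $z\in(-2,2)$ with $E(k)=F(z)$. By (a) and (6.1), $\cos\sqrt{z^2-h^2}=\cos\xi$, so $z^2=\xi^2+h^2$. Both $E$ and $F$ are increasing, so $z$ increases with $\xi$. This forces $\operatorname{sign}z=\operatorname{sign}\xi$.

Letting $\xi\to\pm0$, we find $\gamma_n=F(h)-F(-h)\ge nh$. Lemma 2.2 with $N=8$ gives $h\lesssim n^{-9}$. ∎

## §7 Proof of Lemma 4.3

By periodicity of $a$, we may assume that $d=x-y\in[0,1]$. Differentiating (6.1) gives, at $z=z(\xi)$,
$$-2\Delta'(F(z))\,w(z)w'(z)=(-1)^nz\,\frac{\sin\xi}\xi .$$
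So (2.2) becomes $a(\pi n+\xi)=f(z,\xi)/z$, where, with $k=\pi n+\xi$,
$$f(z,\xi)=(-1)^n\frac\xi{\sin\xi}\,e^{-ikd}\,w'(z)\,w(z)\big[e^{ik}s(x,y,F(z))+s(y+1,x,F(z))\big].$$

Regard $z$ and $\xi$ for the moment as independent complex variables in our disc. Then $f$ is holomorphic, and $f=O(1)$ by (2.1). On the diagonal $\xi=z$ we have $w=k+O(n^{-2})$ and $w'=1+O(n^{-2})$. From (2.1) and the identity
$$e^{ik}\sin kd+\sin k(1-d)=e^{ikd}\sin k,$$
we get $f(z,z)=z+O(1/n)$. By Cauchy's estimates, the holomorphic functions
$$\alpha(z)=\frac{f(z,z)-f(0,0)}z-1,\qquad g(z,\xi)=\frac{f(z,\xi)-f(z,z)}{z-\xi}$$
are $O(1/n)$ and $O(1)$ respectively, together with their first derivatives.

Returning to $z=z(\xi)$, and recalling that $z'=\xi/z$, we have
$$a=1+\alpha(z)+b,\qquad b=\frac{f(0,0)}z+(1-z')\,g(z,\xi).$$
By Lemma 2.1, $|f(z(\xi),\xi)|=|za|\lesssim|z|$. Letting $\xi\downarrow0$ gives $|f(h,0)|\lesssim h$, and hence $|f(0,0)|\lesssim h$. Now (4.1), with $h\le|z|$ and $h\le1$, yields
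$$|b|\lesssim\frac h{|z|}+\frac{h^2}{z^2}\lesssim\frac h{|z|},\qquad |b'|\lesssim\frac h{z^2}+\frac{h^2}{|z|^3}+\frac{h^2}{z^2}\lesssim\frac h{z^2}.$$
This proves Lemma 4.3 and completes the proof of the Main Theorem. ∎

## References

[Ca] K. Cai, *Dispersion for Schrödinger operators with one-gap periodic potentials on $\mathbb R^1$*, Dyn. Partial Differ. Equ. 3 (2006); arXiv:math-ph/0411002.

[Cu] S. Cuccagna, *Dispersion for Schrödinger equation with periodic potential in 1D*, Comm. Partial Differential Equations 33 (2008); arXiv:math/0611919.

[DFY] D. Damanik, J. Fillman, G. Young, *Optimal dispersion for discrete periodic Schrödinger operators*, arXiv:2505.14475.

[Ea] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations*, Scottish Academic Press, 1973.

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *Riemann Surfaces of Infinite Genus*, CRM Monograph Series 20, Amer. Math. Soc., 2003.

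[F] N. E. Firsova, *On the time decay of a wave packet in a one-dimensional finite band periodic lattice*, J. Math. Phys. 37 (1996).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[Ko] E. Korotyaev, *Some properties of the quasimomentum of the one-dimensional Hill operator*, J. Soviet Math. 62 (1992).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[St] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
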